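\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathsf{CC}}
\newcommand{\bits}{\mathsf{bits}}
\newcommand{\reply}{\mathsf{reply}}
\newcommand{\silence}{\square}

\title{Interactive coding for an unknown number of erasures,\\ without round numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gelles and Iyer proved that an alternating binary protocol of length~$N$ can be
simulated deterministically over a channel that erases an unknown number~$T$ of
transmissions, using at most $N+2T$ symbols from an alphabet of size~$4$, or
$2N+4T$ bits.

We give a short, self-contained proof. The protocol is first recoded so that two
successive messages of the same party always differ. Each party then repeats its
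latest message until it hears a new one. A single lemma shows that a message
takes one timestep to deliver, plus two for each time it is erased. Correctness,
termination and the communication bound follow together. The proof needs an
alphabet of only three symbols.
\end{abstract}

\section{Introduction}

Suppose Alice and Bob have a protocol for some joint computation, but the channel
between them is unreliable. Interactive coding, which goes back to
Schulman~\cite{Sch96}, asks how much extra communication they need in order to run
the protocol anyway. Most schemes are told beforehand how much noise to expect.
Dani et al.~\cite{DHMSY18} asked for schemes that are given no such bound, and
whose cost grows with the noise that actually occurs.

For \emph{erasure} noise, which replaces transmitted symbols by a mark~$\bot$,
Gelles and Iyer~\cite{GI19} found a deterministic scheme of this kind. We give a
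simpler proof of their main theorem (Theorem~1.1 of~\cite{GI19}, made formal in
Theorem~3.7 and Section~3.3 there), in the same model and with the same constants.

\begin{theorem}[main, informal]\label{thm:main}
Every alternating binary protocol of length~$N$ has an efficient, deterministic
simulation that withstands any finite number~$T$ of erasures, without
knowing~$T$. The simulation sends at most $N+2T$ symbols over an alphabet of
size~$4$, or at most $2N+4T$ bits over a binary channel. Moreover, an alphabet of
size~$3$ suffices for the bound $N+2T$.
\end{theorem}

The last sentence goes beyond~\cite{GI19} and costs no additional work. A second
theorem of~\cite{GI19} concerns a different model, in which active parties may
stay silent; we do not treat it here.

\subparagraph{Organization.}
The rest of this section explains the idea and compares it with earlier proofs.
Section~\ref{sec:model} recalls the model. Section~\ref{sec:sim} gives the scheme
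and the proof, which relies on no outside result.

\subsection{Coding Scheme Overview}

A party cannot tell whether its message arrived, so it repeats the message until
it is answered. The listener must therefore distinguish three things: a
repetition, a new~$0$, and a new~$1$. We let the speaker express these by adding
$0$, $1$ or~$2$, modulo~$3$, to its previous symbol. A symbol is then new exactly
when it differs from the last one the listener accepted.

The scheme of~\cite{GI19} keeps a round counter beside each transcript and sends
its parity. Alice extends her transcript tentatively and may have to undo the
extension, while Bob follows a different program. The analysis has two cases, in
which the parties are level or Bob is ahead. It takes four lemmas, a corollary
and a claim. Three changes remove most of this work.
\begin{itemize}
\item Repetitions are recognized from the messages alone. There are no round
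numbers to send, compare, or keep consistent with the transcripts.
\item A party records its answer at the moment it accepts a message, and never
deletes anything. One party is thus always exactly one message ahead, and the two
cases become one.
\item The silence of a terminated party is treated as message number $N+1$. It is
delivered like any other message, so termination needs no analysis of its own.
\end{itemize}

\subsection{Related Work}

Repeating a message until the other side's message changes is the principle of
the alternating bit protocol of Bartlett, Scantlebury and Wilkinson~\cite{BSW69},
where a control bit signals the change. Encoding data in the transitions between
symbols, so that no symbol occurs twice in a row, is a standard device of
constrained coding; see, e.g., the DNA code of Goldman et al.~\cite{GBC13}.
Repetition-free encodings also appear in the work of Wang and Zuck~\cite{WZ89} on
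sequence transmission. We claim neither idea. Using silence to end the simulation
is taken from~\cite{GI19}, as is the passage to a binary channel. Our
contribution is to combine these ideas so that the whole theorem follows from one
lemma.

For schemes of fixed length, the optimal tolerable fraction of erasures
is~$1/2$~\cite{FGOS15}. Efremenko, Gelles and Haeupler~\cite{EGH16} attained it
by a bit-by-bit simulation that attaches a round number modulo~$3$, and also by a
variant with four symbols. Gupta and Zhang~\cite{GZ22} attained it over the binary
alphabet, using blocks of rounds and three modes of operation; their scheme has
length $O_\varepsilon(N)$ for an erasure fraction of $1/2-\varepsilon$.
See~\cite{Gel17} for background.

Apart from~\cite{GI19}, the closest work is that of Aggarwal and
Mukherjee~\cite{AM24} on random erasures. Their fixed-length scheme sends a bit
and a parity. Like ours, it is essentially symmetric and never rewinds. Its
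progress analysis takes five lemmas and distinguishes six protocol states.
Fargion, Gelles and Gupta~\cite{FGG24} use the scheme of~\cite{GI19}, with its
counters and its two programs, as the inner layer of a scheme for unbounded noise
that may also flip bits.

\section{Model Definition}\label{sec:model}

We use the model of~\cite{GI19}, and write $[n]=\{1,\dots,n\}$.

\subparagraph*{Interactive computation.}
Alice has an input~$x$ and Bob has an input~$y$. They share a clock, and each
timestep belongs to one of them, who speaks while the other listens. Let $P_k$
denote Alice for odd~$k$ and Bob for even~$k$. The noiseless protocol~$\pi$ is
binary and \emph{alternating}: its transcript is $b_1\cdots b_N$, where the bit
\[
b_k=\pi(z\mid b_1\cdots b_{k-1})
\]
is computed by~$P_k$ from its own input~$z$. Alternation is also the standing
assumption of~\cite{GI19}, and can be arranged by at most doubling the length. We
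do not need $N$ to be even.

\subparagraph*{Silence and erasures.}
In each of its timesteps, an active party must send a symbol of the channel
alphabet~$\Sigma$. After a party terminates, the channel carries the
\emph{silence} symbol $\silence\notin\Sigma$ in that party's timesteps. An
adversary chooses an arbitrary finite set of timesteps, in which the listener
receives~$\bot$ in place of what the channel carries. Silence can be erased too.
We let $T$ be the number of erasures that occur before both parties have
terminated. Our schemes are deterministic and the set may depend on the inputs, so
this also covers adversaries who decide as the run unfolds.

\subparagraph*{Coding schemes.}
A protocol~$\Pi$ \emph{simulates}~$\pi$ if, for all inputs and every finite set of
erasures, both parties terminate with output $b_1\cdots b_N$. They may terminate
at different times. The \emph{length} of a run is the number of symbols
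of~$\Sigma$ sent, erased or not; silence is not counted. The communication
$\CC(\Pi)$ of the run is its length times $\log_2|\Sigma|$.

\section{A ternary scheme for an unbounded number of erasures}\label{sec:sim}

\subsection{The Coding Scheme}

Let $\Sigma=\{0,1,2\}$. Recode the transcript of~$\pi$ as the sequence of
\emph{messages}
\begin{equation}\label{eq:code}
m_{-1}=m_0=0,\qquad
m_k=(m_{k-2}+1+b_k)\bmod 3\quad (k\in[N]),\qquad
m_{N+1}=m_{N+2}=\silence .
\end{equation}
Since $1+b_k\in\{1,2\}$ and $\silence\notin\Sigma$, we have
\begin{equation}\label{eq:new}
m_k\neq m_{k-2}\qquad\text{for all }k\in[N+1].
\end{equation}

Write $M_k=(m_{-1},m_0,\dots,m_k)$. From $M_k$ one reads off
$b_j=(m_j-m_{j-2}-1)\bmod 3$ for $1\le j\le\min(k,N)$; call this string of bits
$\bits(M_k)$. Hence $P_k$ can compute $m_k$ from the list $M_{k-1}$ and its
input~$z$. If $k\le N$ it evaluates $b_k=\pi(z\mid\bits(M_{k-1}))$ and
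applies~\eqref{eq:code}, and otherwise the answer is~$\silence$. Call this
procedure $\reply$, so that $\reply(M_{k-1})=m_k$ when run by~$P_k$.

The scheme~$\Pi_3$ is Algorithm~\ref{alg:sim}. Odd timesteps belong to Alice and
even ones to Bob.

\begin{algorithm}[ht]
\caption{The simulation $\Pi_3$ (either party)}\label{alg:sim}
\DontPrintSemicolon
\KwData{An alternating binary protocol $\pi$ of length $N$, and the party's input.}
$L\gets(0,0)$; Alice also appends $\reply(L)$ to her list $L$\;
\While(\tcp*[f]{one timestep per iteration}){the last entry of $L$ is not $\silence$}{
  \eIf{this timestep is mine}{
    send the last entry of $L$\;
  }{
    receive $s$\;
    \If{$s$ is neither $\bot$ nor the next-to-last entry of $L$}{
      append $s$ to $L$, and then append $\reply(L)$ to $L$\;
    }
  }
}
output $\bits(L)$ and terminate\;
\end{algorithm}

\subsection{Analysis}

Fix the inputs and the erasures. For $k\in[N+2]$, say that the run is in
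\emph{state~$k$} if the list of~$P_k$ is $M_k$ and the list of the other party,
$P_{k+1}$, is~$M_{k-1}$:
\[
\begin{array}{ll}
P_k:     & (\dots,\ m_{k-2},\ m_{k-1},\ m_k),\\[2pt]
P_{k+1}: & (\dots,\ m_{k-2},\ m_{k-1}).
\end{array}
\]
The run starts in state~$1$. In state $N+2$ both lists end in~$\silence$, so both
parties have terminated with output $b_1\cdots b_N$. Observe that the channel
always carries the last entry of the speaker's list. This is true even for a
terminated speaker, whose last entry is~$\silence$.

\begin{lemma}\label{lem:step}
Suppose the run is in state $k\in[N+1]$. An unerased timestep of~$P_k$ moves it to
state $k+1$. Any other timestep leaves it in state~$k$.
\end{lemma}

\begin{proof}
An erased timestep changes neither list. An unerased timestep of~$P_{k+1}$
delivers $m_{k-1}$. This is the next-to-last entry of~$P_k$, who ignores it (or
has already terminated). An unerased timestep of~$P_k$ delivers~$m_k$. The
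listener $P_{k+1}$ is active because $m_{k-1}\neq\silence$, and its next-to-last
entry is $m_{k-2}\neq m_k$ by~\eqref{eq:new}. It therefore appends $m_k$ and then
$\reply(M_k)=m_{k+1}$, which gives state $k+1$.
\end{proof}

It remains to add up the time spent in each state.

\begin{theorem}\label{thm:final}
Let $\pi$ be an alternating binary protocol of length~$N$. There are efficient
deterministic protocols $\Pi_2$, $\Pi_3$ and~$\Pi_4$, over alphabets of size $2$,
$3$ and~$4$, that simulate~$\pi$. In a run with $T$ erasures, $\Pi_3$ and~$\Pi_4$
have length at most $N+2T$, and $\Pi_2$ has length at most $2N+4T$. In particular,
$\CC(\Pi_4)$ and $\CC(\Pi_2)$ are at most $2N+4T$.
\end{theorem}

\begin{proof}
Suppose $\Pi_3$ enters state $k\in[N+1]$ just before a timestep of~$P_k$, as it
does for $k=1$. From this point on, let $e_k$ be the number of erased timesteps
of~$P_k$ before its first unerased one. This number is finite because the noise is
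finite. The parties alternate, so by Lemma~\ref{lem:step} state~$k$ lasts exactly
$2e_k+1$ timesteps, and the run then enters state $k+1$ just before a timestep
of~$P_{k+1}$. By induction, it reaches state $N+2$ after
\begin{equation}\label{eq:time}
\sum_{k=1}^{N+1}(2e_k+1)\;\le\;N+1+2T
\end{equation}
timesteps, since the $e_k$ count disjoint sets of erasures. Both parties have now
terminated with the correct output. The last timestep carries $m_{N+1}=\silence$,
so at most $N+2T$ symbols were sent.

The scheme is deterministic and does not refer to~$T$. A party that stores
$\bits(L)$ as it goes evaluates $\pi$ once for each of its own bits, and otherwise
performs $O(1)$ operations per timestep.

For $\Pi_4$, run $\Pi_3$ and leave the fourth symbol unused. For $\Pi_2$, replace
each timestep by a block of two timesteps with the same speaker, and send $0,1,2$
as $00,01,10$. Parties update their lists and terminate only between blocks. The
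listener reads $\silence\silence$ as~$\silence$, and reads any block containing an
erasure as~$\bot$. A run of~$\Pi_2$ with $T$ erasures is then a run of~$\Pi_3$ with
at most $T$ erasures. It is therefore correct, and sends at most $2(N+2T)$ bits.
\end{proof}

This proves Theorem~\ref{thm:main}.

\subsection{Resilience and Rate at a Fixed Length}

The same count gives short derivations of two known bounds for schemes of a fixed
length~$n$, which make no use of silence. Pad $\pi$ with enough dummy bits that
nobody terminates within $n$ timesteps, stop the simulation at that point, and
output the first $N$ decoded bits. The outputs are correct if state $N+1$ has been
reached. Without the cutoff, this takes exactly $\sum_{k=1}^N(2e_k+1)$ timesteps
of~$\Pi_3$.

\subparagraph*{Adversarial erasures.}
Let $0<\varepsilon\le1/2$ and $n\ge N/(2\varepsilon)$. If at most
$(1/2-\varepsilon)n$ symbols are erased, the sum is at most
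$N+(1-2\varepsilon)n\le n$. This gives the resilience $1/2-\varepsilon$
of~\cite{EGH16}, with three symbols in place of four.

\subparagraph*{Random erasures.}
Let each bit of~$\Pi_2$ be erased independently with probability $p<1$, so that a
block survives with probability $q=(1-p)^2$. The $e_k$ are then independent
geometric variables of mean $(1-q)/q$. By the law of large numbers, state $N+1$ is
reached within $(1+o(1))\cdot 2N(2-q)/q$ bits, with probability tending to~$1$.
Thus the rate $N/n$ can approach
\[
\frac{(1-p)^2}{2\bigl(2-(1-p)^2\bigr)},
\]
which is the lower bound on interactive capacity in~\cite[Theorem~2]{AM24}.

\end{document}
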